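\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{A Bott-type iteration formula for compact symmetry groups\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

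\begin{abstract}
Bott's iteration formula has been extended to periodic orbits with cyclic symmetry, with brake symmetry and, by Hu, Portaluri and Yang, with dihedral symmetry. We prove a Bott-type formula for an arbitrary compact group of space-time symmetries, with no nondegeneracy assumption. It gives the index of every iterate, as a virtual representation, in terms of the Floquet data of one period.

We then prove the converse: we determine all pairs of representations that occur as index and nullity, both for Hamiltonian and for Legendre convex Lagrangian systems. This yields the optimal bounds on the number of elliptic multipliers that follow from the equivariant index, and a sharp instability criterion for symmetric minimizers.

\smallskip
\noindent\textbf{AMS Subject Classification:} 37J25, 37C80, 53D12, 58J30.

\noindent\textbf{Keywords:} Bott iteration formula, equivariant spectral flow, Morse index, Floquet theory, linear stability.
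\end{abstract}

\tableofcontents

\section{Introduction and description of the main results}

Many periodic orbits in celestial mechanics are found as critical points of the action on the loops fixed by a group $G$. For the figure-eight orbit $G$ is dihedral. In general $G$ also contains elements that do not move time, and it need not be cyclic or dihedral \cite{FT04}. Since $G$ acts on the eigenspaces of the Hessian, the index of such an orbit is a representation of $G$. How is this representation computed, which representations occur, and what do they say about linear stability?

Bott \cite{Bot56} decomposed the index of an iterated closed geodesic over roots of unity. Cushman and Duistermaat \cite{CD77} and Long \cite{Lon02} treated linear Hamiltonian systems and evaluated the iterated indices from normal forms. Cyclic space-time symmetry was studied by Hu and Sun \cite{HS09}, and brake symmetry by Long, Zhang and Zhu \cite{LZZ06} and by Liu and Zhang \cite{LZ14}. The main theorem of Hu, Portaluri and Yang \cite[Theorem 1]{HPY} writes the index of a $T$-periodic orbit with dihedral symmetry $D_n$ as a sum of Maslov indices on $[0,T/2n]$. Later, Hu and Wu \cite{HW} allowed non-unitary cyclic and reversing symmetries, and Izydorek, Janczewska and Waterstraat \cite{IJW} introduced a spectral flow with values in the representation ring.

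As for stability, jumps of Bott's index function force elliptic multipliers \cite{Bot56,BTZ82,Lon02,HS09}. Under brake symmetry a small Morse index forces real multipliers, by results of Offin \cite{Off92}, Ure\~na \cite{Ure18}, and Hu, Wu and Yang \cite{HWY}. The most precise bounds of this kind that we know are those of Portaluri and Wu \cite{PW26}.

In this paper we answer the three questions for every compact group. To our knowledge the range of the equivariant index had not been determined before, even for $D_n$.

\subsection{Equivariant set-up, description of the problem and main results}

Let $V=\R^{2m}$, $J=\left[\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right]$ and $\omega(x,y)=\langle Jx,y\rangle$. We fix:
\begin{itemize}
\item a locally compact group $\Gamma$ acting continuously on $\R$ by $gt=\eps(g)t+\tau(g)$, where $\eps(g)=\pm1$;
\item an element $q$ acting by $t\mapsto t+T$, $T>0$, and generating a normal subgroup $\Lambda$ such that $G=\Gamma/\Lambda$ is compact;
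\item a continuous orthogonal representation $\rho$ of $\Gamma$ on $V$ with $\rho(g)J=\eps(g)J\rho(g)$.
\end{itemize}
Any compact group acting in this way on $\R/T\Z$ and on $V$ lifts to such a $\Gamma$, with $\rho(q)=I$. Allowing $\rho(q)\ne I$ covers the twisted boundary conditions of \cite{HPY}.

A \emph{system} is an equation $\dot z=JB(t)z$, where $B$ is continuous and symmetric and $B(gt)=\rho(g)B(t)\rho(g)^{-1}$. The linearization of an invariant Hamiltonian along a symmetric orbit has this form. The group $\Gamma$ acts on maps $z:\R\to V$ by $(gz)(t)=\rho(g)z(g^{-1}t)$. Let $E$ be the space of $\Lambda$-fixed $L^2_{\rm loc}$ maps, with the product of $L^2(0,T)$. The operator $\cA_B=-J\frac{d}{dt}-B$ on $E$ is selfadjoint, has compact resolvent and commutes with $G$. The \emph{index} and the \emph{nullity} are the following elements of the real representation ring (see Appendix \ref{app}):
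\[
\iota_G(B)=-\spfl_G(\cA_{sB};\,s\in[0,1]),\qquad \nu_G(B)=[\ker\cA_B]\qquad\text{in }RO(G).
\]
The dimension of $\iota_G(B)$ is the geometric index of \cite{HPY}. The system is \emph{nondegenerate} if $\nu_G(B)=0$.

Modules are real, orthogonal and finite dimensional. For a $\Gamma$-module $U$, we write $[U]\in RO(G)$ for the class of its \emph{$\Lambda$-fixed part}, and $U\eps$ for $U\otimes\eps$. We write $c\le c'$ if $c'-c$ is the class of a module.

A \emph{$J$-module} is a $\Gamma$-module $X$ with an orthogonal complex structure $J$ such that $gJ=\eps(g)Jg$. These are Wigner's corepresentations \cite{Wig59}; morphisms are required to commute with $J$. We call the irreducible ones \emph{atoms}, and fix an orthogonal decomposition into atoms
\[
V=X_1\oplus\dots\oplus X_\ell .
\]
The conjugate $\bar X$ is obtained by replacing $J$ with $-J$. For $\lambda\in\R$, the twist $X(\lambda)$ is obtained by letting $g$ act as $e^{-\lambda\tau(g)J}g$. It describes the action of $\Gamma$ on the Fourier modes $e^{\lambda tJ}x$. We define the finite sums
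\[
\Sigma_X(\lambda)=\sum_{0\le\kappa<\lambda}[X(\kappa)]\quad(\lambda\ge0),\qquad
\Sigma_X(\lambda)=-\sum_{\lambda\le\kappa<0}[X(\kappa)]\quad(\lambda<0).
\]

Let $\gamma$ be the fundamental solution of a system, with $\gamma(0)=I$. Its \emph{multipliers} are the eigenvalues of $M_T=\rho(q)^{-1}\gamma(T)$, counted with algebraic multiplicity. There is a unique matrix $Y$ with real spectrum which commutes with $M_T$ and for which $M_Te^{-TY}$ is semisimple with spectrum in the unit circle $\U$. By Lemma \ref{floquet},
\[
\Psi(g)=e^{\tau(g)Y}\rho(g)\gamma(g^{-1}0)
\]
makes the symplectic space $V$ into a $J$-module $\cV$, the \emph{Floquet module}, on which $\omega(x,Yy)$ is an invariant symmetric form. Let $\cP\subset\cV$ be the positive spectral space of this form.

\begin{mainthm}[\bf A $G$-equivariant Bott-type formula]\label{t1}
For every system there are $\lambda_1,\dots,\lambda_\ell\in\R$ such that $\cV\cong\bigoplus_jX_j(\lambda_j)$ and
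\begin{equation}\label{bott}
\iota_G(B)=\sum_{j=1}^\ell\Sigma_{X_j}(\lambda_j)+[\cP],\qquad \nu_G(B)=[\ker Y].
\end{equation}
The same formulas, with the same $\lambda_j$ and the same $\Gamma$-modules $\cP$ and $\ker Y$, hold for every iterate, that is, with $\Lambda$ replaced by $\langle q^k\rangle$.
\end{mainthm}

The $\lambda_j$ are Floquet exponents, obtained by following the eigenvalues of a path of unitary matrices (Lemma \ref{unitary}).

\begin{rem}
For $G=D_n$, the Maslov indices in \cite[Theorem 1]{HPY} are the multiplicities of the irreducible modules in $\iota_G(B)$ (Proposition \ref{domain}). Thus \eqref{bott} evaluates each of them. For $\Gamma=\Lambda$ and $\rho=I$, the $k$-th iterate has index $2\sum_j\lceil k\lambda_jT/2\pi\rceil+\dim\cP^{q^k}$, which is a form of the iteration formulas of \cite{CD77,Lon02}. The use of a Floquet normal form for such questions goes back to \cite{GL55,CD77}.
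\end{rem}

\paragraph{The range of the index.}
An atom is \emph{resonant} if $\Lambda$ acts trivially on it. The \emph{oscillation graph} has as vertices the pairs $(W,c)$, where $W$ is a resonant atom up to isomorphism and $0\le c\le[W]$, with the identification
\[
(W,[W])=(W(2\pi/T),0).
\]
There is an edge with label $U$ from $(W,c)$ to $(W,c+[U])$ whenever $U$ is an irreducible $G$-module and $c+[U]\le[W]$. By analogy with Hill's equation, we call the vertices $(W,0)$ \emph{bands} and the others \emph{gaps}. The conjugate of $(W,c)$ is $(\bar W,[W]-c)$. A \emph{block} is the union of a connected component and its conjugate. For an atom $X$ put $v(X)=(X(\kappa),0)$, where $\kappa\ge0$ is least such that $X(\kappa)$ is resonant. Let $\ell_\fb$ be the number of $j$ with $v(X_j)$ in the block $\fb$.

Let $\mathscr W$ be the abelian group generated by the vertices, subject to $w+\bar w=0$. Each of its elements has a unique \emph{reduced word}, namely a sum of vertices no two terms of which are conjugate. The rule $\partial[U]=\text{head}-\text{tail}$, for any edge labelled $U$, defines a homomorphism $\partial:RO(G)\to\mathscr W$ (Section \ref{walks}). Put
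\[
\Theta(\iota)=v(X_1)+\dots+v(X_\ell)+\partial\iota .
\]
We call $\iota\in RO(G)$ \emph{admissible} if it involves no label of a block with $\ell_\fb=0$, and the reduced word of $\Theta(\iota)$ has at most $\ell_\fb$ letters in each block $\fb$.

\begin{mainthm}[\bf The converse for Hamiltonian systems]\label{t2}\leavevmode
\begin{enumerate}
\item[(a)] A pair $(\iota,\nu)$ is the index and nullity of a system if and only if
\begin{equation}\label{range}
\iota=\sum_{j=1}^\ell\big(\Sigma_{X_j}(\lambda_j)+c_j\big),\qquad\nu=\sum_{j=1}^\ell z_j
\end{equation}
for some $\lambda_j\in\R$ and some $c_j,z_j\ge0$ with $c_j+z_j\le[X_j(\lambda_j)]$.
\item[(b)] An element $\iota$ is the index of a system if and only if it is admissible. The system can then be chosen nondegenerate.
\end{enumerate}
\end{mainthm}

Thus, however the degrees of freedom are coupled, the index is a sum of $\ell$ truncated Fourier series.

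Now let $C=\R^m$ be a $\Gamma$-module and $V=C\eps\oplus C$ its phase space. A \emph{Lagrangian system} is a form
\[
\mathcal I(\xi)=\int_0^T\big[\langle P\dot\xi,\dot\xi\rangle+2\langle Q\xi,\dot\xi\rangle+\langle R\xi,\xi\rangle\big]\,dt
\]
on the $\Lambda$-fixed $W^{1,2}_{\rm loc}$ maps $\R\to C$, with continuous coefficients, $P=P^{\mathsf T}>0$, $R=R^{\mathsf T}$ and a $\Gamma$-invariant integrand. Its \emph{Morse index} $\mu_G\in RO(G)$ is the class of its negative space, and its nullity is the class of its kernel. We use the following condition.
\begin{quote}
(H) $\Lambda$ acts trivially on each irreducible summand of $C$ which is not the underlying module of an atom.
\end{quote}

\begin{mainthm}[\bf The converse for Lagrangian systems]\label{t3}
If $(\mu,\nu)$ is the Morse index and nullity of a Lagrangian system on $C$, then $\mu\ge0$ and $(\mu+[C\eps],\nu)$ has the form \eqref{range}. Under \textup{(H)} the converse holds.
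\end{mainthm}

Condition (H) holds for the periodic boundary condition $\rho(q)=I$. It always holds after $q$ is replaced by $q^2$ (Lemma \ref{atoms}). The pairs for $q$ are the $\Lambda$-fixed parts of those for $q^2$, so Theorem \ref{t3} determines the range in every case.

Consider the dihedral setting of \cite{HPY}. Here $S,N\in\mathrm O(m)$ satisfy $N^2=(SN)^2=I$, and $D_n$ acts on the maps with $\xi(t)=S^n\xi(t+T)$ by
\[
(\mathcal S\xi)(t)=S\xi(t+T/n),\qquad(\mathcal N\xi)(t)=N\xi(T/n-t).
\]
Given a $D_n$-module, let $a_+$ and $a_-$ be the multiplicities of the characters $\one$ and $\eps$. For $0<l<n/2$, let $f_l$ be the multiplicity of the plane in which $\mathcal S$ rotates by $2\pi l/n$. For even $n$, let $a'_+$ and $a'_-$ be those of $\chi$ and $\chi\eps$, where $\chi(\mathcal S)=-1$ and $\chi(\mathcal N)=1$. Put
\[
f_0=a_++a_-,\quad f_{n/2}=a'_++a'_-,\quad\alpha=\tfrac12(\tr N+\tr SN),\quad\alpha'=\tfrac12(\tr N-\tr SN).
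\]

\begin{maincor}[\bf The dihedral case]\label{c1}
The Morse index of a $D_n$-symmetric Lagrangian system satisfies
\begin{equation}\label{dih}
|\alpha-a_++a_-|+\sum_{1\le l\le n/2}|f_l-f_{l-1}|+|\alpha'-a'_++a'_-|\le m,
\end{equation}
where the last term is omitted for odd $n$. If $n$ is even or $S^n=I$, every $D_n$-module satisfying \eqref{dih} is the Morse index of a nondegenerate Lagrangian system.
\end{maincor}

\paragraph{Optimal stability bounds.}
The \emph{dimension} of a vertex $(W,c)$ is $\dim_\R W$. A band is \emph{neutral} if it equals $v(X)$ for a non-resonant atom $X$ whose underlying real module is reducible. The other bands are \emph{elliptic}. For admissible $\iota$, let $e$ be the total dimension of the elliptic letters in the reduced word of $\Theta(\iota)$, and $h$ that of the gaps. In Corollary \ref{c1}, $e$ is twice the middle sum in \eqref{dih} and $h$ is twice the sum of the other terms. The gaps play the role of the $B$-signs which Frauenfelder and Moreno \cite{FM} attach to real multipliers.

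\begin{mainthm}\label{t4}
Let $\iota$ be admissible.
\begin{enumerate}
\item[(a)] Every system of index $\iota$ has at least $e$ multipliers in $\U$ and at least $h$ in $(0,\infty)$.
\item[(b)] If it is nondegenerate and $e=2m$, it is linearly stable: $M_T$ is semisimple with spectrum in $\U$.
\item[(c)] There are nondegenerate systems of index $\iota$, with $M_T$ semisimple, having exactly $e$, respectively exactly $2m-h$, multipliers in $\U$.
\end{enumerate}
\end{mainthm}

So, among nondegenerate systems, the index forces linear stability exactly when $e=2m$. It forces instability exactly when $h>0$, and hyperbolicity exactly when $h=2m$.

\paragraph{An instability criterion for symmetric critical points.}
Suppose that some element of $G$ reverses time. Let $\alpha$ be the multiplicity of $\one$ in $C$ minus that of $\eps$; for $D_n$ this is the number above. For a Lagrangian system, let $a_+,z_+$ be the Morse index and nullity on the $G$-fixed loops. Let $a_-,z_-$ be those on the loops where $G$ acts through $\eps$.

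\begin{maincor}\label{c2}
There are at least $2(\alpha-a_++a_-+z_-)$ multipliers in $(0,\infty)$, and at least $2(\alpha-a_++a_--z_+)$ in $(0,\infty)\setminus\{1\}$. In particular, a minimizer which is nondegenerate among $G$-fixed loops has at least $2\alpha$ real multipliers off $\U$. For every $C$ there is such a minimizer with semisimple $M_T$ and exactly $2\max(\alpha,0)$ multipliers off $\U$.
\end{maincor}

For brake symmetry $\alpha=m$, and the two bounds are those of \cite[Theorem 1]{PW26}. For the figure-eight orbit $\alpha=0$.

All systems in our converse statements are linear and in general non-autonomous. We do not decide which indices occur in narrower classes such as the $N$-body problem. In particular we give no computer-free determination of the figure-eight indices used in \cite{HS09,HPY}.

\section{Equivariant preliminaries}

\subsection{Atoms}
We write $|X|$ for the real module underlying a $J$-module $X$. For a $\Gamma$-module $U$, let $U_\C=U\otimes\C$, where the time-reversing elements act antilinearly. Then $|U_\C|=U\oplus U\eps$ and $U_\C\cong\overline{U_\C}\cong(U\eps)_\C$. The phase space of $C$ is $C_\C$, with momentum space $JC\cong C\eps$.

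\begin{lem}\label{atoms}\leavevmode
\begin{enumerate}
\item[(i)] The complex eigenspaces of $q$ in a $J$-module are submodules. For an atom $X$, the $\kappa$ with $X(\kappa)$ resonant form a coset of $(2\pi/T)\Z$, and $[X(\kappa)]=0$ for all other $\kappa$.
\item[(ii)] For an atom $X$, either $|X|$ is irreducible or $X\cong U_\C$ with $U$ irreducible.
\item[(iii)] $|X|_\C\cong X\oplus\bar X$, and neither summand contains a nonzero purely imaginary vector.
\item[(iv)] If $U$ is irreducible, then either $U=|X|$ for an atom $X$, or $U_\C$ is an atom and $q$ acts on $U$ as $\pm1$. The atoms containing $U$ are the summands of $U_\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $gqg^{-1}=q^{\eps(g)}$, and $g$ is antilinear exactly when $\eps(g)=-1$. This gives the first claim. Hence $q$ is a scalar on an atom, and the rest follows.

(ii) If $U\subsetneq|X|$ is irreducible, then $U\cap JU$ and $U+JU$ are $J$-submodules. So $X=U\oplus JU\cong U_\C$.

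(iii) The summands are the images of $x\mapsto x\otimes1\mp Jx\otimes i$.

(iv) Restriction identifies the morphisms $U_\C\to X$ with $\Hom_\Gamma(U,|X|)$. This gives the last claim. Apply the argument of (ii) to an atom containing $U$. If $U_\C$ is an atom, then $q$ is a unit scalar preserving $U$, hence is $\pm1$.
\end{proof}

\subsection{Walks in the oscillation graph}\label{walks}
By Lemma \ref{atoms}, the \emph{piece} of the graph belonging to a resonant atom $W$ is a single edge, two consecutive edges with the same label, or a square with labels $U$ and $U\eps$. A component is a closed or infinite string of pieces $W(2\pi l/T)$, $l\in\Z$. Every edge has a band among its endpoints.

Since $\overline{X(\lambda)}=\bar X(-\lambda)$, conjugation is well defined on vertices, and $v(\bar X)=\overline{v(X)}$ for non-resonant $X$. Conjugation takes an edge $v\to w$ to an edge $\bar w\to\bar v$ with the same label. By Lemma \ref{atoms}(iv), the edges with a given label are one edge and its conjugate. So $\partial$ is well defined.

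A \emph{walk} is a sequence of steps along edges, in either direction. Its \emph{weight} is the sum of the labels, counted negatively for backward steps. It is \emph{forward} if it has no backward step. A walk from $v$ to $w$ of weight $x$ satisfies $\partial x=w-v$. Its conjugate goes from $\bar w$ to $\bar v$, has the same weight, and is forward if the original walk is.

Put $v(X,c)=(X,c)$ for resonant atoms and $v(X,0)=v(X)$ for the others. We extend $v(\cdot)$ additively to all $J$-modules.

\begin{lem}\label{weights}
The pairs (endpoint, weight) of the walks starting at $v(X)$ are exactly
\[
\big(v(X(\lambda),c),\ \Sigma_X(\lambda)+c\big),\qquad\lambda\in\R,\quad0\le c\le[X(\lambda)].
\]
If the endpoint is a band, we may take $c=0$ and, for $X(\lambda)$, any non-resonant atom with that vertex.
\end{lem}
\begin{proof}
Lift the walk to the infinite string in which the pieces $X(\kappa)$ with different resonant values of $\kappa$ are kept distinct. There $\Sigma_X(\kappa)+c$ is a function of the vertex. It vanishes at the starting point and increases along each edge by the label. Finally, $\Sigma_X$ is constant on $(\kappa-2\pi/T,\kappa]$.
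\end{proof}

\begin{lem}\label{hyp}
Let $U$ be an irreducible $\Gamma$-module. Then $v(U_\C)+\partial[U]$ is zero if $U_\C$ is not an atom. It is the gap $(U_\C,[U])$ if $U_\C$ is a resonant atom, and a neutral band if $U_\C$ is a non-resonant atom.
\end{lem}
\begin{proof}
In the first case $U=|X|$ and $U_\C=X\oplus\bar X$. The sum is $(X,[X])+(\bar X,0)=0$ if $X$ is resonant, and $v(X)+v(\bar X)=0$ otherwise. The other cases follow from the definitions.
\end{proof}

The next lemma is a variant of the usual decomposition of a flow into paths and cycles.

\begin{lem}\label{glue}
Let $x\in RO(G)$ and $\partial x=t_1+\dots+t_p$, where the $t_i$ are vertices. Then the indices can be matched in pairs $\{i,j\}$, with a walk from $\bar t_i$ to $t_j$ for each pair, so that these walks and some closed walks have total weight $x$. All labels used occur in $x$. If $x\ge0$, all the walks are forward.
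\end{lem}
\begin{proof}
Represent each irreducible constituent of $x$ by one step, forward or backward according to its sign. Mark the two ends of a step from $v$ to $w$ by $\bar v$ and $w$. For each $i$ add a terminal marked $\bar t_i$.

The marks add up to zero in $\mathscr W$. So each vertex occurs as often as its conjugate, and each self-conjugate vertex occurs an even number of times. Join the marks in conjugate pairs. This arranges the steps into cycles and into chains, possibly empty, between terminals. Traverse each of these, replacing a step by its conjugate whenever it is entered through its second end.
\end{proof}

We will also \emph{splice} walks. Suppose that a walk $\Omega_1\Omega_2$ from $s$ to $\bar s'$ and a walk $\Xi_1\Xi_2$ from $\bar w'$ to $w$ are cut at a common vertex. Then $\Omega_1\Xi_2$ goes from $s$ to $w$, and the conjugate of $\Xi_1\Omega_2$ goes from $s'$ to $w'$. The total weight is unchanged, and forward walks give forward walks.

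\section{An equivariant Floquet decomposition of the path space}

Let $\cV$ be a $J$-module with action $\Psi$. A \emph{gauge} from $\cV$ to $V$ is a $C^1$ family of symplectic isomorphisms $F(t):\cV\to V$ with $F(gt)\Psi(g)=\rho(g)F(t)$. Let $b$ be a symmetric $\Gamma$-equivariant operator on $\cV$, with positive spectral space $\cP(b)$. The substitution $z=Fw$ turns $\dot w=Jbw$ into the system
\[
B^F_b=-J\dot FF^{-1}+(F^{-1})^{\mathsf T}bF^{-1},
\]
and it identifies their solution spaces equivariantly.

For a given system, let $\cV_c$, $\cV_u$, $\cV_s$ be the sums of the generalized eigenspaces of $Y$ for zero, positive and negative eigenvalues. Put $\cV_h=\cV_u\oplus\cV_s$.

\begin{lem}\label{floquet}
There is a complex structure compatible with $\omega$ which makes $\cV=(V,\Psi)$ a $J$-module. It can be chosen so that $\cV_c,\cV_u,\cV_s$ are orthogonal, the first being preserved by it and the other two exchanged. Moreover $Y=Jb$ with $b$ symmetric and equivariant, $F(t)=\gamma(t)e^{-tY}$ is a gauge, and $B=B^F_b$.
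\end{lem}
\begin{proof}
On the generalized eigenspace of $M_T$ for the eigenvalue $\zeta$, the only possible choice is $TY=\log(|\zeta|\zeta^{-1}M_T)$, with the principal logarithm. So $Y$ exists and is unique and real. The map $M_T\mapsto Y$ respects conjugation and transposition, and changes sign under inversion. As $M_T^{\mathsf T}=JM_T^{-1}J^{-1}$, the matrix $Y$ is Hamiltonian.

The action of $\Gamma$ on solutions, read at $t=0$, is $\Phi(g)=\rho(g)\gamma(g^{-1}0)$. It satisfies
\[
\gamma(gt)\Phi(g)=\rho(g)\gamma(t),\qquad\Phi(g)^*\omega=\eps(g)\omega,\qquad\Phi(q)=M_T^{-1}.
\]
From $gqg^{-1}=q^{\eps(g)}$ we get $\Phi(g)Y=\eps(g)Y\Phi(g)$. Since $\tau(gg')=\tau(g)+\eps(g)\tau(g')$, it follows that $\Psi(g)=e^{\tau(g)Y}\Phi(g)$ is a representation. It also satisfies $\Psi(g)^*\omega=\eps(g)\omega$ and $\Psi(g)Y=\eps(g)Y\Psi(g)$. Hence $\omega(x,Yy)$ is invariant. Furthermore
\[
F(gt)\Psi(g)=\gamma(gt)e^{-\eps(g)tY}\Phi(g)=\gamma(gt)\Phi(g)e^{-tY}=\rho(g)F(t).
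\]

The matrix $\Psi(q)=e^{TY}M_T^{-1}$ generates a bounded group, and $G$ is compact. So $\Psi(\Gamma)$ has compact closure. It preserves $\cV_c$, and it preserves or exchanges $\cV_u$ and $\cV_s$. By averaging, we find an invariant inner product $(\cdot,\cdot)$ for which these three spaces are orthogonal.

Write $\omega=(D\cdot,\cdot)$. Then $D$ is skew and $\Psi(g)D=\eps(g)D\Psi(g)$. The spaces $\cV_u$ and $\cV_s$ are isotropic and $\omega$-orthogonal to $\cV_c$, so $D$ exchanges them and preserves $\cV_c$. The complex structure $D|D|^{-1}$ and the inner product $(|D|\cdot,\cdot)$ have the required properties. Finally, $F(t)e^{tY}=\gamma(t)$ gives $B=B^F_b$.
\end{proof}

\begin{rem}
The proof uses only $\rho(g)^*\omega=\eps(g)\omega$. For $B=0$ it gives a change of variables which makes a non-orthogonal action, as in \cite{HW}, orthogonal.
\end{rem}

\begin{lem}\label{const}
Let $u$ be a unitary gauge. If $b$ is sufficiently small, or if $Jb$ has real spectrum, then
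\[
\iota_G(B^u_b)=\iota_G(B^u_0)+[\cP(b)],\qquad\nu_G(B^u_b)=[\ker b].
\]
\end{lem}
\begin{proof}
Multiplication by $u$ conjugates the operator of $B^u_{sb}$ to $-J\frac d{dt}-sb$, acting on $\cV$-valued maps. The latter preserves the space $\cV^\Lambda$ of constants, where it equals $-sb$. So it preserves the orthogonal complement.

On the complement it is invertible for all $s\in[0,1]$. This is clear for $s=0$ and for small $b$. If $Jb$ has real spectrum, note that elements of the kernel are bounded solutions of $\dot w=sJbw$, and such solutions are constant. So only the constants contribute to the spectral flow and to the kernel.
\end{proof}

\begin{lem}\label{unitary}
Suppose that $B(t)$ commutes with $J$ for all $t$. Then there are $\lambda_j\in\R$ such that the $J$-module of solutions is $\bigoplus_jX_j(\lambda_j)$, and $\iota_G(B)=\sum_j\Sigma_{X_j}(\lambda_j)$ for every iterate.
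\end{lem}
\begin{proof}
The $\kappa$-eigenspace of $\cA_0$ on $X_j$-valued maps is $X_j(\kappa)^\Lambda$. So the lemma holds for the constant system $\bigoplus_j\lambda_jI$.

In general, let $\cV_{(s)}=(V,\Phi_s)$ be the $J$-module of solutions of the system $sB$. The complex matrix $\Phi_s(q)$ is holomorphic in $s$, and unitary for real $s$. The eigenvalues and eigenprojections of a holomorphic family which is normal for real $s$ are analytic along the real axis \cite[Theorem II.1.10]{Kat}. Thus
\[
\Phi_s(q)=\sum_ae^{-iT\theta_a(s)}\Pi_a(s),\qquad s\in[0,1],
\]
with real analytic $\theta_a$ and analytic orthogonal projections $\Pi_a$. For all but finitely many $s$ the $\Pi_a(s)$ are the eigenprojections. By Lemma \ref{atoms}(i) and continuity, their ranges $Z_a(s)$ are submodules for every $s$.

The twists $Z_a(s)(-\theta_a(s))$ form a continuous family of $J$-modules over the compact group $G$. Its isomorphism type is constant: for nearby $s,s'$, averaging $\Pi_a(s'):Z_a(s)\to Z_a(s')$ over $G$ gives an invertible morphism. So $Z_a(s)$ is the twist of $Z_a(0)$ by $\theta_a(s)-\theta_a(0)$. As $\cV_{(0)}=V$, we obtain continuous functions $\lambda_j(s)$ with
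\[
\lambda_j(0)=0,\qquad\cV_{(s)}\cong\bigoplus_jX_j(\lambda_j(s)).
\]
Multiplication by $e^{\kappa tJ}$ identifies $\cV_{(s)}(\kappa)^\Lambda$ with $\ker(\cA_{sB}-\kappa)$. So, for each $s$, the operators of the systems $sB$ and $\bigoplus_j\lambda_j(s)I$ have isomorphic eigenspaces. By (S3) of Appendix \ref{app} the two paths have the same spectral flow. The same argument applies to $\langle q^k\rangle$, with the same functions $\lambda_j(s)$.
\end{proof}

\section{The Bott-type formulas and their converses}

\subsection{Hamiltonian systems}

\paragraph{Proof of Theorem \ref{t1}.}
Write $B=B^F_b$ as in Lemma \ref{floquet}, and let $F=up$ be the polar decomposition. Its uniqueness gives $p(gt)=\Psi(g)p(t)\Psi(g)^{-1}$. So $F_r=up^r$, $0\le r\le1$, is a path of gauges from the unitary gauge $u$ to $F$. All the systems $B^{F_r}_b$ have the same nullity, and hence, by (S2), the same index. Lemma \ref{const} gives
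\[
\iota_G(B)=\iota_G(B^u_0)+[\cP],\qquad\nu_G(B)=[\ker Y].
\]
The system $B_0^u=-J\dot uu^{-1}$ commutes with $J$. Its solutions $u(t)x$ form a $J$-module isomorphic to $\cV$. Lemma \ref{unitary} now yields \eqref{bott}. The data $u$, $b$ and $\lambda_j$ serve for all iterates. \qed

\medskip
The following application of Frobenius reciprocity relates \eqref{bott} to \cite[Theorem 1]{HPY}, whose terms are the case $G=D_n$. It is not used later.

\begin{prop}\label{domain}
Suppose that $t_0=0$ and $t_1>0$ are consecutive fixed points of time-reversing elements of $\Gamma$. Let $H_i$ be their stabilizers and $K$ the kernel of the action on $\R$. For a $G$-module $U$ put $L_i=\Hom_{H_i}(U,V)\subset\Hom_K(U,V)$. Then
\[
\dim\Hom_G(U,\iota_G(B))=\mu^{\rm CLM}\big(L_1,\gamma(t)L_0;\ t\in[0,t_1]\big),
\]
where $\mu^{\rm CLM}$ is the Maslov index of Cappell, Lee and Miller.
\end{prop}
\begin{proof}
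The space $\Hom_G(U,E)$ consists of the maps $f:\R\to\Hom(U,V)$ with $f(gt)=\rho(g)f(t)g^{-1}$. Restriction identifies it with $L^2([0,t_1];\Hom_K(U,V))$. The operator $\cA_B$ becomes $-J\frac d{dt}-B$ with boundary conditions $f(t_i)\in L_i$. Each $L_i$ is the fixed space of an antisymplectic involution, hence is Lagrangian. For such boundary conditions, minus the spectral flow of $-J\frac d{dt}-sB$ is the stated Maslov index \cite[Theorem 2.5]{HS09}.
\end{proof}

The converse statements use the following \emph{models}. Given $\lambda=(\lambda_j)$, the map $u(t)=\bigoplus_je^{\lambda_jtJ}$ is a unitary gauge from $\cV=\bigoplus_jX_j(\lambda_j)$ to $V$. Put
\[
B_{\lambda,b}=B^u_b=\bigoplus_j\lambda_jI+ubu^{-1}.
\]
Its monodromy is $\Psi(q)^{-1}e^{TJb}$. For $b$ as in Lemma \ref{const},
\begin{equation}\label{model}
\iota_G(B_{\lambda,b})=\sum_j\Sigma_{X_j}(\lambda_j)+[\cP(b)],\qquad\nu_G(B_{\lambda,b})=[\ker b].
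\end{equation}

\begin{prop}\label{word}
Let $\iota$ be admissible. By adding conjugate pairs, chosen freely in the appropriate blocks, the reduced word of $\Theta(\iota)$ can be completed to a word $w_1+\dots+w_\ell$ with exactly $\ell_\fb$ letters in each block. After reordering, there are walks from $v(X_j)$ to $w_j$ of total weight $\iota$.
\end{prop}
\begin{proof}
The parity of the number of letters in $\fb$ is a homomorphism on $\mathscr W$ which vanishes on the image of $\partial$. This gives the first claim.

Call the $v(X_j)$ sources and the $w_j$ sinks. Apply Lemma \ref{glue} to $\partial\iota=\sum w_j+\sum\overline{v(X_j)}$. Up to conjugation, each open walk obtained is of one of three kinds:
\begin{enumerate}
\item[(1)] from a source to a sink;
\item[(2)] from a source to the conjugate of a source;
\item[(3)] from the conjugate of a sink to a sink.
\end{enumerate}
In each block, kinds (2) and (3) are equally numerous. Take one walk of each of these kinds, and conjugate one if necessary so that both lie in the same component. Insert in the first an excursion, there and back, to a vertex of the second. This does not change its weight. Splicing now gives two walks of kind (1). Repeat until only kind (1) remains.

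Each closed walk lies in a block with $\ell_\fb>0$. It can be inserted in a walk of kind (1) by the same device.
\end{proof}

\paragraph{Proof of Theorem \ref{t2}.}
(a) In Theorem \ref{t1} we have $[\cP]+[\ker Y]\le[\cV]=\sum_j[X_j(\lambda_j)]$. Distributing the irreducible constituents of $[\cP]$ and $[\ker Y]$ among the summands gives \eqref{range}.

Conversely, choose in $X_j(\lambda_j)^\Lambda$ orthogonal real submodules of classes $c_j$ and $z_j$. Let $b$ equal $\eta$ on the first, $0$ on the second, and $-\eta$ on the rest of $X_j(\lambda_j)$. For small $\eta>0$, \eqref{model} gives the pair $(\iota,\nu)$.

(b) If $\iota$ is as in \eqref{range}, Lemma \ref{weights} gives $\Theta(\iota)=\sum_jv(X_j(\lambda_j),c_j)$ and shows that $\iota$ is admissible. If $\iota$ is admissible, Proposition \ref{word} and Lemma \ref{weights} put it in the form \eqref{range}, and we may take all $z_j=0$. \qed

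\subsection{Lagrangian systems}

The Legendre transform $p=P\dot\xi+Q\xi$ associates with $\mathcal I$ the system
\[
B=\begin{bmatrix}P^{-1}&-P^{-1}Q\\-Q^{\mathsf T}P^{-1}&Q^{\mathsf T}P^{-1}Q-R\end{bmatrix}.
\]
The systems obtained in this way are exactly those for which $B(t)$ is positive definite on the momentum space $JC$. We need the equivariant form of the Morse index theorem (compare \cite[Theorem 3.4]{HS09}).

\begin{lem}\label{morse}
We have $\iota_G(B)=\mu_G+[C\eps]$, and the nullity of $\mathcal I$ is $\nu_G(B)$.
\end{lem}
\begin{proof}
Let $B_s$ correspond to $R+sI$. The map $(p,\xi)\mapsto\xi$ identifies $\ker\cA_{B_s}$ with the eigenspace of $\mathcal I$ for the eigenvalue $-s$. On this kernel the derivative of $\cA_{B_s}$ is the positive definite form $\int|\xi|^2$. By (S4), $\iota_G(B)=\mu_G+\iota_G(B_s)$ once $s$ is so large that the form is positive definite.

The coefficients $(P,Q,R)$ of positive definite forms make up a convex set. So, by (S2), $B_s$ has the same index as $\mathrm{diag}(I,-I)$, which corresponds to $\int|\dot\xi|^2+|\xi|^2$. By Lemma \ref{const} that index is $[JC]=[C\eps]$.
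\end{proof}

\paragraph{Proof of Theorem \ref{t3}.}
Necessity follows from Lemma \ref{morse} and Theorem \ref{t2}. For the converse, assume (H), and let $\mu\ge0$ and $\nu$ be as in the statement.

\emph{Step 1: sources.} Write
\[
C=U_1\oplus\dots\oplus U_r\oplus|X'_1|\oplus\dots\oplus|X'_d|,
\]
with irreducible $U_i$, atoms $X'_i$, and $d$ maximal. Then each $(U_i)_\C$ is an atom, and it is resonant by (H). Also $U_j\not\cong U_i\eps$ for $i\ne j$, since $U\oplus U\eps=|U_\C|$. Hence the gaps $s_i=((U_i)_\C,[U_i\eps])$ satisfy $s_i\ne\bar s_j$ for $i\ne j$.

If $r_\fb$ and $d_\fb$ count the two types of summands in the block $\fb$, then $\ell_\fb=r_\fb+2d_\fb$. By Lemma \ref{hyp}, $\Theta([C\eps])=\sum_is_i$.

\emph{Step 2: sinks.} From \eqref{range} and Lemma \ref{weights} we get vertices $w_j=(W_j,c_j)$, with $\ell_\fb$ of them in each block, such that
\[
\sum_jw_j=\sum_is_i+\partial\mu,\qquad\nu=\sum_jz_j,\qquad0\le z_j\le[W_j]-c_j .
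\]
We always write these vertices with $c_j<[W_j]$. This changes the notation only when $z_j=0$.

Suppose that $w_i=\bar w_j$ is a gap, with $i\ne j$. Then $W_i=W_j=W$ and $c_i+c_j=[W]$, so $z_i+z_j\le[W]$. Replace $w_i,w_j$ by the band $(W,0)$ and its conjugate, and $z_i,z_j$ by $z_i+z_j$ and $0$. We may therefore assume that no two sinks are conjugate gaps.

\emph{Step 3: forward walks.} Apply Lemma \ref{glue} to $\partial\mu=\sum w_j+\sum\bar s_i$. We obtain forward walks of the kinds (1), (2), (3) of Proposition \ref{word}, and closed forward walks, of total weight $\mu$.

Let $\Omega$ be of kind (2), from $s_i$ to $\bar s_j$. We claim that $\Omega$ and $\bar\Omega$ together visit every band of their block. Put $W^l=(U_i)_\C(2\pi l/T)$, so that $\overline{W^l}\cong W^{-l}$. Since $s_i\ne\bar s_j$, the walk $\Omega$ ends at a gap of a piece $W^L$ with $L\ge1$. That piece is self-conjugate, so $W^{2L}\cong W^0$. The walk $\Omega$ visits $(W^l,0)$ for $1\le l\le L$, and $\bar\Omega$ visits $(W^l,0)$ for $1-L\le l\le0$. This proves the claim.

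Since $\ell_\fb\ge r_\fb$, the same block contains a walk $\Xi$ of kind (3). If $\Xi$ has an edge, it visits a band. If it has none, its only vertex is a band by Step 2. So we can splice $\Xi$ with $\Omega$ or with $\bar\Omega$. In this way all walks of kind (2) are removed.

The weight of a closed forward walk is a multiple of the weight of one full turn around its component, and a turn can start at any vertex. Its block has $\ell_\fb>0$, since this holds for all labels occurring in $\mu$. So, after conjugation if necessary, its weight can be absorbed in an open forward walk.

We are left with one walk of kind (1) for each $U_i$, and with $d_\fb$ walks of kind (3) in each block. It remains to realize each walk on a summand of $C$ in its block, with Morse index equal to its weight and with nullity the sum of the $z_j$ of its sinks.

\emph{Step 4: walks of kind (1).} Let the walk go from $(U_\C,[U\eps])$ to $w_j$. Then $W_j=U_\C(\kappa)$ with $\kappa\ge0$, and the weight is $\Sigma_{U_\C}(\kappa)+c_j-[U\eps]$.

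If $\kappa>0$, take the model $B_{\kappa,b}$ on $U_\C$ with $b$ small, $[\cP(b)]=c_j$ and $[\ker b]=z_j$. It is positive definite, hence Lagrangian. By \eqref{model} and Lemma \ref{morse} it has the required Morse index and nullity.

If $\kappa=0$, the walk is trivial and $z_j$ is $0$ or $[U]$. Take $\int|\dot\xi|^2+|\xi|^2$ or $\int|\dot\xi|^2$, respectively.

\emph{Step 5: walks of kind (3).} Let the walk go from $\bar w_i$ to $w_j$, and put $X=\bar W_i$. Then $W_j=X(\kappa)$ with $\kappa\ge0$, and the weight is
\[
\Sigma_X(\kappa)+c_j+c_i-[X].
\]
If $\kappa=0$, then $0<[X]-c_i\le c_j<[X]$, so $w_i$ and $w_j$ are conjugate gaps. This was excluded, so $\kappa>0$.

On $|X|_\C=X\oplus\bar X$ take the model with $\lambda=(\kappa,0)$ and a small $b$, such that $[\cP(b)]=c_j+c_i$ and $[\ker b]=z_j+z_i$. By Lemma \ref{atoms}(iii), $\kappa I\oplus0$ is positive definite on the momentum space. So the model is Lagrangian. Since $|X|\eps\cong|X|$, formula \eqref{model} and Lemma \ref{morse} give the required Morse index and nullity.

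Finally, any summand $|X'|$ in this block is isomorphic to some $|X(\lambda)|$. The substitution $\xi\mapsto e^{\lambda tJ}\xi$ identifies its loops equivariantly with those of $|X|$, and it preserves the class of Lagrangian systems. So the model can be moved to $|X'|$. The direct sum of all the systems constructed has Morse index $\mu$ and nullity $\nu$. \qed

\paragraph{Proof of Corollary \ref{c1}.}
Here $\Gamma$ is the infinite dihedral group generated by $\mathcal S$ and $\mathcal N$, and $q=\mathcal S^{-n}$. The atoms are the complex lines $\C_\theta$ on which $\mathcal S$ acts by $e^{i\theta}$ and $\mathcal N$ by conjugation. We have $\C_\theta(\lambda)\cong\C_{\theta+\lambda T/n}$. So there is one block, and $\ell=m$.

The bands are $\mathsf u_l=(\C_{2\pi l/n},0)$, $l\in\Z/n$, with $\bar{\mathsf u}_l=\mathsf u_{1-l}$. The gaps are $\mathsf g=(\C_0,[\eps])$, for even $n$ also $\mathsf g'=(\C_\pi,[\chi\eps])$, and their conjugates. The map $\partial$ sends the plane with rotation angle $2\pi l/n$ to $\mathsf u_{l+1}-\mathsf u_l$, and
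\[
\partial[\one]=\mathsf u_1-\mathsf g,\quad\partial[\eps]=\mathsf u_1+\mathsf g,\quad\partial[\chi]=-\mathsf u_{n/2}-\mathsf g',\quad\partial[\chi\eps]=-\mathsf u_{n/2}+\mathsf g'.
\]
Taking traces shows that $\alpha$ is the difference of the multiplicities of $\one$ and $\eps$ in $C$, and $\alpha'$ that of $\chi$ and $\chi\eps$. For even $n$, Lemma \ref{hyp} therefore gives
\[
\Theta(\mu+[C\eps])=(\alpha-a_++a_-)\,\mathsf g+\sum_{1\le l\le n/2}(f_{l-1}-f_l)\,\mathsf u_l+(\alpha'-a'_++a'_-)\,\mathsf g'.
\]
So admissibility is \eqref{dih}.

For odd $n$ the last term is replaced by a multiple of the self-conjugate neutral band $\mathsf u_{(n+1)/2}$. This band occurs at most once in the reduced word. The length of that word is congruent to $m$ modulo $2$, so the extra letter does not affect the inequality.

Condition (H) holds if $n$ is even or $S^n=I$. The corollary follows from Theorems \ref{t2} and \ref{t3}. \qed

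\section{Some dynamical and variational consequences}

\subsection{Elliptic and real multipliers}

\paragraph{Proof of Theorem \ref{t4}.}
(a) First let $B$ be nondegenerate. By Theorem \ref{t1} and Lemma \ref{weights},
\[
\Theta(\iota)=v(\cV)+\partial[\cP].
\]
The splitting $\cV=\cV_c\oplus\cV_h$ is preserved by $\Gamma$, $J$ and $b$. The operator $Y$ is nilpotent on $\cV_c^\Lambda$ and has no kernel there, so $\cV_c^\Lambda=0$. Thus $\cV_c$ contributes to $\Theta(\iota)$ the word $v(\cV_c)$, which consists of bands. Its total dimension $\dim\cV_c$ is the number of multipliers in $\U$.

On $\cV_h$ let $Y_1$ equal $1$ on $\cV_u$ and $-1$ on $\cV_s$. The invariant symmetric forms $\omega(x,((1-s)Y+sY_1)y)$, $0\le s\le1$, are nondegenerate. So $[\cP\cap\cV_h]=[\cP_1]$, where $\cP_1$ is the positive space of $-JY_1$. This operator is a symmetric involution which anticommutes with $J$. Hence
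\[
\cV_h=\cP_1\oplus J\cP_1\cong(\cP_1)_\C .
\]
By Lemma \ref{hyp}, $\cV_h$ contributes only neutral bands and gaps. The gaps have total dimension at most $\dim\cV_h^\Lambda$. On $\cV_h^\Lambda$ we have $M_T=e^{TY}$, whose eigenvalues are positive and different from $1$.

The reduced word is a subword of any word for $\Theta(\iota)$. Therefore $e\le\dim\cV_c$ and $h\le\dim\cV_h^\Lambda$, which proves (a) in this case.

If $B$ is degenerate, then for small $\eta>0$ the system $B-\eta I$ is nondegenerate and has the same index, by (S4). Let $\eta\to0$, and use that $\U$ and $(0,\infty)$ are closed in $\C\setminus\{0\}$.

(b) If $e=2m$, then $\cV=\cV_c$, and the word $v(\cV)$ is reduced and has only elliptic letters. So no two atoms in a decomposition of $\cV$ are conjugate, and each is irreducible as a real module.

The antilinear part $\frac12(b+JbJ)$ of $b$ is symmetric and equivariant. Its off-diagonal blocks vanish by Schur's lemma. Its diagonal blocks are real scalars and antilinear, so they vanish too. Thus $Y=Jb$ is skew. It has real spectrum, so $Y=0$ and $M_T=\Psi(q)^{-1}$.

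(c) Complete the reduced word by pairs $v(X)+v(\bar X)$ with $X$ non-resonant. By Proposition \ref{word} and Lemma \ref{weights}, we can choose $\lambda$ so that $\cV=\bigoplus_jX_j(\lambda_j)$ consists of:
\begin{itemize}
\item a non-resonant atom for each elliptic letter;
\item the atom $U_\C$ for each gap $(U_\C,[U])$;
\item a non-resonant atom of the form $U_\C$ for each neutral letter;
\item the module $U_\C=X\oplus\bar X$, with $U=|X|$, for each added pair.
\end{itemize}
Moreover, $\iota$ equals $\sum_j\Sigma_{X_j}(\lambda_j)$ plus the classes $[U]$ of the gaps.

Let $b=0$ on the summands of the first type. On those of the second type let $b=1$ on $U$ and $b=-1$ on $JU$. On the remaining summands use either the first rule throughout or the second rule throughout. In both cases $Jb$ is diagonalizable, with eigenvalues in $\{0,\pm1\}$. By \eqref{model}, $B_{\lambda,b}$ is nondegenerate of index $\iota$. Its monodromy is semisimple and has $\dim\ker b$ eigenvalues in $\U$. This number is $2m-h$ in the first case and $e$ in the second. \qed

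\subsection{Instability of symmetric critical points}

\paragraph{Proof of Corollary \ref{c2}.}
For a $\Gamma$-module $U$, let $U^+$ and $U^-$ be the subspaces where $\Gamma$ acts through $\one$ and through $\eps$. In a $J$-module they are exchanged by $J$. So $\one$ and $\eps$ have equal multiplicities in every $\Sigma_X(\lambda)$. Let $p_\pm$ be the positive index of the form $b(x,y)=\omega(x,Yy)$ on $\cV^\pm$. By Theorem \ref{t1} and Lemma \ref{morse}, its nullity there is $z_\pm$, and
\begin{equation}\label{sig}
p_--p_+=\alpha-a_++a_- .
\end{equation}
On $\cV^+\oplus\cV^-$ the monodromy is $e^{TY}$, which has positive spectrum. The dimension of this space is $2\dim\cV^-\ge2(p_-+z_-)$. With \eqref{sig}, this gives the first bound.

Write $p_\pm=p^c_\pm+p^h_\pm$ according to $\cV=\cV_c\oplus\cV_h$. Let $L\subset\cV_c$ be maximal among the isotropic subspaces invariant under $\Gamma$ and $Y$, and let $L^\omega$ be its symplectic complement in $\cV_c$. The nilpotent operator induced by $Y$ on $L^\omega/L$ is zero. Otherwise the range of its last nonzero power would be isotropic and invariant, and we could enlarge $L$. Hence $b$ vanishes identically on $L^\omega$.

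The form $\omega$ pairs $\cV_c^-$ with $\cV_c^+$, so $(L^\omega)^-$ has codimension $\dim L^+$ in $\cV_c^-$. Since $b$ vanishes on both $(L^\omega)^-$ and $L^+$,
\[
p_-^c\le\dim L^+\le p_+^c+z_+ .
\]
Together with \eqref{sig} this gives $\dim\cV_h^-\ge p_-^h-p_+^h\ge\alpha-a_++a_--z_+$. The space $\cV_h^+\oplus\cV_h^-$ has dimension $2\dim\cV_h^-$ and carries multipliers in $(0,\infty)\setminus\{1\}$. This is the second bound. For a minimizer which is nondegenerate among $G$-fixed loops, $a_+=z_+=0$.

For sharpness, split $C=C_1\oplus C_2\oplus C_3$. Here $C_1$ consists of $\max(\alpha,0)$ trivial summands, $C_2$ is a sum of copies of $\one\oplus\eps=|\one_\C|$, and $C_3$ has no trivial summand. As in Step 5 above, a change of variables replaces each $|\one_\C|$ by $|\one_\C(\pi/T)|$, which has no trivial summand. So we may assume $C_2=0$.

Take $\int|\dot\xi|^2+|\xi|^2$ on $C_1$ and $\int|\dot\xi|^2-\eta^2|\xi|^2$ on $C_3$. No nonzero constant loop in $C_3$ is $G$-fixed, so for small $\eta>0$ the form is positive definite on the $G$-fixed loops. The monodromy is semisimple. It is hyperbolic on the phase space of $C_1$, and has spectrum in $\U$ on that of $C_3$. \qed

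\appendix
\section{The equivariant spectral flow}\label{app}

Let $B_s$, $s\in[0,1]$, be a path of systems, continuous in the uniform norm. Choose a partition $0=s_0<\dots<s_p=1$ and numbers $\delta_i>0$ such that $\pm\delta_i$ is not an eigenvalue of $\cA_{B_s}$ for $s\in[s_{i-1},s_i]$. Let $E_i(s)$ be the spectral space of $\cA_{B_s}$ for $[0,\delta_i]$. As in \cite{IJW}, put
\[
\spfl_G(\cA_{B_s})=\sum_i\big([E_i(s_i)]-[E_i(s_{i-1})]\big)\in RO(G).
\]
The multiplicity of an irreducible module $U$, times $\dim U$, is the ordinary spectral flow on the $U$-isotypic part of $E$. So the definition is independent of the choices, and the following standard properties \cite{BLP05,RS95} carry over.
\begin{itemize}
\item[(S1)] The flow is additive under concatenation and direct sums. It is invariant under equivariant orthogonal conjugation and under homotopies with fixed ends. Since the systems form a convex set, $\iota_G(B_1)-\iota_G(B_0)=-\spfl_G(\cA_{B_s})$ for every path.
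\item[(S2)] The flow vanishes if $\dim\ker\cA_{B_s}$ is constant.
\item[(S3)] Two paths have the same flow if, for every $s$ and every $\kappa\in\R$, their $\kappa$-eigenspaces are isomorphic $G$-modules. This is immediate from the definition.
\item[(S4)] If the path is $C^1$ and $\frac d{ds}\cA_{B_s}$ is positive definite on $\ker\cA_{B_s}$ for every $s$, the flow equals $\sum_{0<s\le1}[\ker\cA_{B_s}]$.
\end{itemize}

\end{document}
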